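\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euD}{\mathfrak D}
\newcommand{\euT}{\mathfrak T}
\newcommand{\caH}{\mathcal H}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\chr}{\mathrm{char}}

\begin{document}

\title[Ramified extensions of degree $p$]{Ramified extensions of degree
$p$ and their defining equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11S15, Secondary 11R33, 16T05}
\keywords{Artin-Schreier equation, Eisenstein polynomial, scaffold}

\begin{abstract}
Elder proved that a ramified extension $L/K$ of degree $p$ of local
fields of residue characteristic $p$ is generated either by a $p$th
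root of a prime element, or by a root of a trinomial $X^p-aX-\beta$
whose coefficients display its ramification and its Galois closure.
His proof descends an Artin-Schreier equation from the Galois closure.
This paper finds the trinomial inside $L$, by running Newton's method
modulo $K$. The argument is the same in both characteristics, and it
does not assume the cyclic case.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K$ be a field that is complete under a discrete valuation, with
finite residue field $\kappa$ of characteristic $p$. Following Elder
\cite{elder}, call a ramified extension $L/K$ of degree $p$ {\em
typical} if no $p$th root of a prime element of $K$ generates it. The
main theorem of \cite{elder}, stated in full as Theorem
\ref{extensions} below, provides every typical extension with a
generator $x$ such that
\begin{equation}\label{trinomial}
x^p-ax=\beta,\qquad a,\beta\in K,
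\end{equation}
and describes the Galois closure, ramification number and different in
terms of $a$ and $\beta$. Our aim is a simpler proof of that theorem.

For cyclic extensions one can take $a=1$. This is Artin-Schreier theory
in $\chr(K)=p$, and a theorem of MacKenzie and Whaples
\cite{mackenzie:whaples} in $\chr(K)=0$. The proof in \cite{elder}
builds on the cyclic case. It determines the group of the Galois
closure $M/K$ from the structure of solvable transitive subgroups of
$S_p$, takes an Artin-Schreier generator for the wild part of $M/K$,
multiplies it by a Kummer generator of the tame part, and takes the
trace to $L$. In $\chr(K)=0$ the result is only an approximate
solution, which is corrected by an iteration resting on four lemmas
about the Galois action. The later account in \cite[\S5]{gil:rings}
outlines the same argument, and we know of no other proof of the full
theorem. In characteristic $p$, the equation \eqref{trinomial} also
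arises from the twisted Artin-Schreier theory of Seguin
\cite[\S3]{seguin}.

We find the equation first and the Galois group afterwards. A prime
element $\pi$ of $L$ satisfies an Eisenstein equation, which has the
shape $\pi^p=c(1+u\pi^m+\cdots)$ with $c,u\in K$ and $p\nmid m$. Its
$m$th power is
$$(\pi^m)^p=c^m+muc^m\cdot\pi^m+\cdots.$$
So $\pi^m$ already satisfies \eqref{trinomial} to first order, with
$a=muc^m$. Newton's method then removes the error. The only term that
could obstruct it is the $p$th power of the correction, and that term
is so close to $K$ that it can be absorbed into $\beta$. Once the
equation is known, Hensel's Lemma lists its roots, and the rest of the
theorem is read from the list.

The closest precedent for this approach is the work of Amano
\cite{amano}, which Huynh and Keating review and carry over to
characteristic $p$ in \cite[\S2]{huynh:keating}. Amano improves a prime
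element step by step and then applies Krasner's Lemma, reaching an
Eisenstein polynomial with at most three terms. Its middle term need
not be linear. The invariant $m$ and the use of successive
approximation within $L$ both go back to that work. What we add is the
starting point $\pi^m$, which makes the middle term linear, together
with a single induction that both produces the equation and bounds the
ramification number. Our use of Hensel's Lemma to list the roots
follows the classical treatment of the cyclic case \cite[Chapter III
\S2]{fesenko:vostokov}.

Elder uses \eqref{trinomial} to construct a {\em scaffold}, in the sense
of \cite{bce}, for the Hopf-Galois structure on $L/K$. The list of
roots gives this scaffold in a few lines, so we include it in
\S\ref{hopf}.

\subsection{Summary of notation}
For a finite extension $N$ of $K$, the symbols $v_N$, $\euO_N$ and
$\euP_N$ denote its normalized valuation, valuation ring and maximal
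ideal. Fix a prime element $\pi_K\in K$. Extend $v_K$ to an algebraic
closure and put $v=pv_K$, so that $v=v_L$ for every ramified extension
$L/K$ of degree $p$. In $\chr(K)=p$ we have $v(p)=\infty$, and we agree
that $\euP_L^\infty=0$. For $j\in\bF_p^\times$, let $\chi(j)\in K$ be the
$(p-1)$st root of unity with residue $j$. Apart from Kummer theory of
exponent dividing $p-1$, the proof of Theorem \ref{extensions} needs
only basic facts from \cite[Chapters I--IV]{serre}.

\section{Typical extensions \& their equations}\label{main}

\begin{theorem}[Elder {\cite[Theorem 2.1]{elder}}]\label{extensions}
Consider the equations
\begin{equation}\label{normal}
x^p-\alpha^{(p-1)/d}x=\beta
\end{equation}
formed from the following data:
\begin{itemize}
\item positive integers $d,e,f$ with $d=ef$ dividing $p-1$;
\item integers $t,b$ with $0\leq t<e$, $\gcd(t,e)=1$ and $p\nmid b$,
such that $\ell=b+pt/e$ satisfies $0<\ell<v(p)/(p-1)$;
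\item $\beta\in K$ with $v_K(\beta)=-b$, and
$\alpha=\pi_K^{ft}\gamma^f\mu$, where $\gamma,\mu\in\euO_K^\times$ and
the class of $\mu$ in $\kappa^\times/(\kappa^\times)^f$ has order $f$.
\end{itemize}
Every typical extension of $K$ is generated by a root of such an
equation. Conversely, let $x$ be a root of any such equation, let
$y^d=\alpha$, and put $L=K(x)$ and $M=K(x,y)$. Then the following hold.
\begin{enumerate}
\item[(i)] $L/K$ is typical, its ramification number is $\ell$, and its
different is $\euD_{L/K}=\euP_L^{(\ell+1)(p-1)}$.
\item[(ii)] $M/K$ is the Galois closure of $L/K$. It has residue degree
$f$ and ramification index $ep$, and $M/K(y)$ has ramification number
$e\ell$.
\item[(iii)] Let $r$ have order $d$ modulo $p$, and put $\rho=\chi(r)$.
Then
$$\Gal(M/K)=\langle\sigma,\tau:\sigma^p=\tau^d=1,\
\tau\sigma\tau^{-1}=\sigma^r\rangle,$$
where $\tau(x)=x$, $\tau(y)=\rho y$, $\sigma(y)=y$ and
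$\sigma(x)=x+y+y\Delta$. Here $\Delta=0$ in $\chr(K)=p$, while
$v_M(\Delta)=v_M(p)-(p-1)e\ell$ in $\chr(K)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The integer $b$ may be negative, as it is for $x^p-\pi_Kx=\pi_K$ with
$p$ odd. As in \cite{elder}, ramification numbers are normalized
according to \cite[Chapter IV]{serre}. For $L/K$, which need not be
Galois, the ramification number is the position of the vertex of the
Herbrand function $\varphi_{L/K}=\varphi_{M/K}\circ\varphi_{M/L}^{-1}$.
\end{remark}

We prove that the equation exists in \S\ref{finding} and
\S\ref{normalizing}, and prove (i)--(iii) in
\S\S\ref{closure}--\ref{different}.

\subsection{Finding the equation}\label{finding}

\begin{lemma}\label{newton}
If $L/K$ is typical, there are an integer $m$ with $0<m<v(p)$ and
$p\nmid m$, and elements $x\in L$ and $a\in K$ with $v(x)=v_K(a)=m$,
such that $x^p-ax\in K$.
\end{lemma}

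\begin{proof}
Write the Eisenstein equation of a prime element $\pi\in L$ as
$$\pi^p=c(1+\eta),\qquad \eta=c_1\pi+\cdots+c_{p-1}\pi^{p-1},$$
with $c$ a prime element of $K$ and $c_i\in\euO_K$. As $L/K$ is
typical, $\eta\neq0$. The nonzero terms of $\eta$ have valuations that
are distinct and nonzero modulo $p$, so $m=v(\eta)$ is a positive
integer prime to $p$. In particular, $m\neq v(p)$. Since $L$ and $K$
have the same residue field, $\eta\equiv u\pi^m\bmod\euP_L^{m+1}$ for
some $u\in\euO_K^\times$. Thus
\begin{equation}\label{start}
(\pi^m)^p=c^m(1+\eta)^m\equiv c^m+muc^m\pi^m\mod\euP_L^{pm+m+1}.
\end{equation}
Put $g(X)=X^p-aX$ and $w=(p-1)m+\min\{m,v(p)\}$, where
$$a=\begin{cases}muc^m&\mbox{if }m<v(p),\\
0&\mbox{if }m>v(p).\end{cases}$$
In both cases $g'(x)=px^{p-1}-a$ has valuation $w$ whenever $v(x)=m$.
In both cases, too, \eqref{start} shows that $x=\pi^m$ and $j=m+1$
satisfy
\begin{equation}\label{approx}
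v(x)=m,\qquad g(x)\in K+\euP_L^{w+j}.
\end{equation}

Suppose that \eqref{approx} holds for some $x\in L$ and $j>m$. For
$h=k\pi^j$ with $k\in\euO_K$, expand
$$g(x+h)=g(x)+g'(x)h+\sum_{i=2}^{p-1}\binom{p}{i}x^{p-i}h^i+h^p.$$
Each term of the sum over $i$ has valuation at least
$v(p)+(p-2)m+2j>w+j$. Also
$$h^p=k^pc^j(1+\eta)^j\in K+\euP_L^{pj+m},$$
and $pj+m>w+j$. Finally, $g'(x)\pi^j$ has valuation exactly $w+j$, so
we can choose $k$ with $g(x)+g'(x)h\in K+\euP_L^{w+j+1}$. Then
\eqref{approx} holds for $x+h$ and $j+1$.

These approximations converge to an element $x\in L$ with $v(x)=m$, and
$g(x)\in K$ because $K$ is closed in $L$. Choose integers $i,n$ with
$im+np=1$, so that $x^ic^n$ is a prime element of $L$. If $a=0$, its
$p$th power lies in $K$, and $L/K$ is not typical. Hence $m<v(p)$ and
$a=muc^m$.
\end{proof}

\subsection{Normalizing the coefficients}\label{normalizing}
Take $m,x,a$ from Lemma \ref{newton}, put $\beta=x^p-ax$, and choose $y$
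with $y^{p-1}=a$. Since $v(x^p)<v(ax)$, we have
$$v_K(\beta)=v(x)\not\equiv0\bmod p,\qquad v(y/x)=\frac{m}{p-1}.$$
All these relations persist when $(x,y,a,\beta)$ is replaced by
$(kx,ky,k^{p-1}a,k^p\beta)$ with $k\in K^\times$. So we may assume that
$v_K(y)=t/e$ with $0\leq t<e$ and $\gcd(t,e)=1$. Put $b=-v(x)$. Then
$p\nmid b$, so $L=K(x)$, and
$$\ell=b+pt/e=v(y/x)=m/(p-1)$$
lies strictly between $0$ and $v(p)/(p-1)$.

Let $d$ be the order of $y$ modulo $K^\times$, and put $\alpha=y^d$.
Then $d\mid p-1$ and $a=\alpha^{(p-1)/d}$. Since $v_K(\alpha)=dt/e$ is
an integer, $d=ef$ for some $f$, and $\alpha=\pi_K^{ft}\mu$ with
$\mu\in\euO_K^\times$. Suppose that the residue of $\mu^i$ lies in
$(\kappa^\times)^f$. By Hensel's Lemma, $\alpha^i=(y^{ei})^f$ is then an
$f$th power in $K$. As $K$ contains the $f$th roots of unity,
$y^{ei}\in K$, and so $f\mid i$. Thus the class of $\mu$ has order $f$,
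and we have reached \eqref{normal} with $\gamma=1$.

\subsection{Galois closure}\label{closure}
From now on, let $x$ be a root of any equation \eqref{normal}, and let
$y^d=\alpha$. Then $v(y)=pt/e$, and $(x/y)^p-x/y=\beta/y^p$ has
valuation $-p\ell<0$. Therefore
$$v(y/x)=\ell,\qquad v(x)=-b.$$
As $p\nmid b$, the extension $L/K$ is totally ramified of degree $p$.

The ramification index of $K(y)/K$ is at least $e$, because
$v_K(y)=t/e$. Its residue degree is at least $f$ by Kummer theory over
$\kappa$, because $y^e/(\pi_K^t\gamma)$ is an $f$th root of $\mu$. Its
degree is at most $d=ef$, so all three bounds are equalities. Since
$p\nmid d$, it follows that $M/K$ has degree $pd$, ramification index
$ep$ and residue degree $f$. In particular, $v_M=ev$.

To find the conjugates of $x$, substitute $X=x+yZ$ in
$X^p-y^{p-1}X-\beta$ and divide by $y^p$. The result is
$$F(Z)=Z^p-Z+E(Z),\qquad
E(Z)=\sum_{i=1}^{p-1}\binom{p}{i}(x/y)^{p-i}Z^i.$$
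The coefficient of $Z^i$ in $E$ has valuation $\euT+(i-1)\ell$, where
$$\euT=v(p)-(p-1)\ell>0.$$
(In $\chr(K)=p$, this says that $\euT=\infty$ and $E=0$.) So
$F\equiv Z^p-Z\bmod\euP_M$, and by Hensel's Lemma $F$ has exactly one
root $z_j\in\euO_M$ with residue $j$, for each $j\in\bF_p$. Note that
$z_0=0$. For $j\neq0$, the element
$$\prod_{i\in\bF_p}(\chi(j)-z_i)=F(\chi(j))=E(\chi(j))$$
has valuation $\euT$, and the factors with $i\neq j$ are units. We have
shown that the conjugates of $x$ are the $p$ distinct elements
\begin{equation}\label{roots}
x_j=x+yz_j\in M,\quad\mbox{where } v(z_j-\chi(j))=\euT\mbox{ for }j\neq0.
\end{equation}

The extension $K(y)/K$ is Kummer, so \eqref{roots} shows that $M/K$ is
Galois. Since $[M:K(y)]=p$ and $[M:L]=d$, there are
$\sigma,\tau\in\Gal(M/K)$ with
$$\sigma(x)=x_1,\quad\sigma(y)=y,\qquad\tau(x)=x,\quad\tau(y)=\rho y.$$
Automorphisms fix residues that lie in $\bF_p$. Hence
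$(\sigma(x_j)-x)/y=z_1+\sigma(z_j)$ has residue $j+1$, and
$(\tau(x_j)-x)/y=\rho\tau(z_j)$ has residue $rj$. In other words,
$$\sigma(x_j)=x_{j+1},\qquad\tau(x_j)=x_{rj}.$$
The permutations $j\mapsto j+1$ and $j\mapsto rj$ of $\bF_p$ generate a
group of order $pd=[M:K]$, with the presentation given in (iii). So
$\Gal(M/K)$ acts faithfully on the $x_j$ and is this group, and $M$ is
the Galois closure of $L/K$. By \eqref{roots}, $\Delta=z_1-1$ satisfies
$v_M(\Delta)=e\euT$. This completes (iii).

\subsection{Ramification}
Let $z=\theta x^i$, where $\theta\in K(y)^\times$ and $i$ is an integer
prime to $p$. For $j\neq0$ we have $\sigma^j(z)/z=(1+z_jy/x)^i$, and
therefore
\begin{equation}\label{break}
v\bigl(\sigma^j(z)/z-1\bigr)=\ell.
\end{equation}
Since $v_M(x)=-eb$ is prime to $p$ and $v_M(K(y)^\times)=p\bZ$, some
prime element of $M$ has the form $z$. So $M/K(y)$ has ramification
number $e\ell$, which completes (ii).

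The inertia group of $M/K$ has order $ep$, and its wild part is
$\langle\sigma\rangle$. Thus $\varphi_{M/K}$ has slope $1/e$ on
$[0,e\ell]$ and slope $1/(ep)$ beyond. As $M/L$ is tame,
$\varphi_{M/L}(s)=s/e$ for $s\geq0$. Hence
$\varphi_{L/K}(s)=\varphi_{M/K}(es)$ for $s\geq 0$, and the only vertex
of $\varphi_{L/K}$ is $(\ell,\ell)$.

\subsection{Different}\label{different}
If $P$ is the minimal polynomial over $K$ of any prime element
$\pi\in L$, then $P'(\pi)$ generates $\euD_{L/K}$ \cite[Chapter III
\S6]{serre}. Choose $\pi=\pi_K^nx^i$ with $np-ib=1$. By \eqref{break},
$P'(\pi)=\prod_{j\neq0}(\pi-\sigma^j(\pi))$ has valuation
$(p-1)(\ell+1)$, as claimed.

It remains to see that $L/K$ is typical. An extension generated by a
$p$th root $\pi$ of a prime element is inseparable in $\chr(K)=p$. In
$\chr(K)=0$, its different has exponent
$v(p\pi^{p-1})=v(p)+p-1>(p-1)(\ell+1)$. Neither is true of $L/K$. This
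completes (i), and the proof of Theorem \ref{extensions}.\qed

\section{Hopf-Galois module structure}\label{hopf}

Keep the notation of \S\ref{closure}. Let $\tau$ act on the group
algebra $K(y)[\langle\sigma\rangle]$ by $y\mapsto\rho y$ and
$\sigma\mapsto\sigma^r$. The fixed ring
$$\caH=K(y)[\langle\sigma\rangle]^{\langle\tau\rangle}$$
is a $K$-Hopf algebra of dimension $p$, and its action on $M$ preserves
$L=M^{\langle\tau\rangle}$. This is the unique Hopf-Galois structure on
$L/K$; see \cite{greither:pareigis} and \cite[\S2]{childs}. Put
$$\Psi=-\frac1y\sum_{j\in\bF_p^\times}\chi(j)^{-1}(\sigma^j-1).$$
For odd $p$ we have $\sum_j\chi(j)^{-1}=0$, so this is the generator
that Elder, following Childs, uses in \cite[\S3]{elder}. Writing
$\sigma^j-1$ in place of $\sigma^j$ accommodates $p=2$.

\begin{theorem}[Childs, Elder]\label{scaffold}
We have $\caH=K[\Psi]$ and $\Psi\cdot1=0$. For $1\leq i\leq p-1$,
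$$\Psi\cdot x^i\equiv ix^{i-1}\mod x^{i-1}\euP_L^{\euT}.$$
In $\chr(K)=p$, this is an equality.
\end{theorem}

\begin{proof}
Since $\rho=\chi(r)$, the element $\Psi$ is fixed by $\tau$ and lies in
$\caH$. Clearly $\Psi\cdot1=0$. As $\sigma^j(x)=x+yz_j$,
$$\frac{\Psi\cdot x^i}{x^{i-1}}=-\sum_{k=1}^{i}\binom{i}{k}(y/x)^{k-1}
\sum_{j\in\bF_p^\times}\chi(j)^{-1}z_j^k.$$
By \eqref{roots}, the inner sum differs from $\sum_j\chi(j)^{k-1}$ by an
element of valuation at least $\euT$. The latter sum is $p-1$ for
$k=1$, and $0$ for $2\leq k\leq p-1$. Since $v(y/x)>0$ and
$v(p)\geq\euT$, the congruence follows.

The basis $1,x,\ldots,x^{p-1}$ has valuations that are distinct modulo
$p$, so the congruence gives $v(\Psi\cdot z)\geq v(z)+b$ for all
$z\in L^\times$, with equality when $p\nmid v(z)$. Hence the elements
$\Psi^k\cdot x^{p-1}$ with $0\leq k<p$ have valuations $(k-p+1)b$, which
are distinct modulo $p$. Thus $1,\Psi,\ldots,\Psi^{p-1}$ are linearly
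independent over $K$, and span $\caH$.
\end{proof}

For $n\in\bZ$, write $n=kp-ib$ with $0\leq i<p$, and put
$\lambda_n=\pi_K^kx^i$. Then $v(\lambda_n)=n$, and Theorem
\ref{scaffold} reads
$$\Psi\cdot\lambda_n\equiv i\lambda_{n+b}\mod\lambda_{n+b}\euP_L^{\euT}.$$
So $\Psi$ and the $\lambda_n$ form an $\caH$-scaffold with shift
parameter $b$ and precision (or tolerance) $\euT$ \cite[Definition
2.3]{bce}. This is the scaffold of \cite{elder}. The statements there
about ideals and their associated orders are obtained by applying
\cite[\S3]{bce} to it, and we leave that step unchanged. For more
complete results on freeness over $p$-adic fields, see
\cite{gil:rings,gil:ideals}.

\section{Concluding remarks}
The cyclic case, which is an input to the proof in \cite{elder}, is now
a consequence. If a typical extension is Galois, then $d=1$ by Theorem
\ref{extensions}(ii). So $y\in K$, and $x/y$ is a generator that
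satisfies an Artin-Schreier equation. This is the theorem of MacKenzie
and Whaples.

The proof is also explicit. The coefficient $a=muc^m$ is determined by
the Eisenstein polynomial before any approximation takes place. The
Galois closure is therefore $L(\sqrt[p-1]{muc^m})$ and the ramification
number is $m/(p-1)$, in agreement with Amano's criterion for normality
and his formula for the ramification number (see
\cite[\S2]{huynh:keating}).

Finally, \S\ref{main} makes no use of the finiteness of $\kappa$.
Theorem \ref{extensions} thus holds over any complete discretely valued
field of residue characteristic $p$, provided that ``ramified'' is
taken to mean that the ramification index is $p$.

\end{document}
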